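\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\T{{\mathbb T}}
\newcommand{\ft}{\mathcal F}
\newcommand{\Lp}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\cU}{\textup{(\textbf{U}$_\varphi$)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lspan}{span}

\begin{document}

\title{Injectivity of STFT phase retrieval from finitely many window positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finitely many diffraction patterns determine a compactly supported
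object, whichever analytic probe is used. Let $\varphi\in L^2(\R^d)$ be a non-zero
real-analytic window and let $V_\varphi$ be the short-time Fourier transform. For
almost every choice of $3d+2$ positions $p_j\in\R^d$, every compactly supported
$f\in L^2(\R^d)$ is determined up to a global phase by the functions
$|V_\varphi f(p_j,\cdot)|$. The positions do not depend on the support of $f$, and
each pattern may be sampled on a lattice. A result of this kind was known for the
Gaussian, while for general windows the available theorems need infinitely many
positions. We also show that every analytic window admits lattice uniqueness sets
for signals with bounded support, and that for every compactly supported window on
the line five generic frequency channels determine all band-limited signals. These
statements follow from a two-point criterion for arbitrary analytic masks.
\end{abstract}

\section{Introduction}

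In ptychography an unknown object $f$ is illuminated by a known probe $\varphi$. The
probe is moved to a number of positions, and at each position a detector records the
intensity of the far field. The recorded quantity is the squared modulus of the
short-time Fourier transform (STFT)
$$
V_\varphi f(p,\omega)=\int_{\R^d}f(t)\overline{\varphi(t-p)}e^{-2\pi i\omega\cdot t}\,dt ,
$$
and $|V_\varphi f(p,\cdot)|^2$ is the diffraction pattern at position $p$. Three
features of the experiment matter here. The object has bounded extent. The probe is
dictated by the optics; behind a finite aperture it is band-limited, hence analytic,
but not Gaussian. Finally, only finitely many patterns are recorded. The question is
whether such data determine the object. We adapt the terminology of \cite{GL} to
general windows and write $\T=\{\tau\in\C:|\tau|=1\}$.

\begin{definition}
Let $\varphi\in L^2(\R^d)$, $\mathcal C\subseteq L^2(\R^d)$ and $X\subseteq\R^{2d}$.
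The pair $(\mathcal C,X)$ satisfies condition \cU{} if any two functions
$f,h\in\mathcal C$ with $|V_\varphi f|=|V_\varphi h|$ on $X$ obey $h=\tau f$ for some
$\tau\in\T$.
\end{definition}

All functions are complex-valued. We put $I_c=[-\frac c2,\frac c2]^d$, we write
$L^q(K)$ for the functions in $L^q(\R^d)$ supported in $K$, and $L^q_c(\R^d)$ for
those with compact support. The Fourier transform is
$\ft f(\omega)=\hat f(\omega)=\int f(t)e^{-2\pi i\omega\cdot t}dt$.

\subsection{Previous work}

The results closest to ours are the following.
\begin{enumerate}
\item On all of $L^2(\R)$, no lattice satisfies \cU{} for any window \cite{GLbar}.
Irregular sets can succeed: they exist with finite density for the Gaussian
\cite{GLR}, and can be chosen uniformly discrete whenever the window is a polynomial
times a Gaussian \cite{DGLT}.

\item Grohs and Liehr \cite{GL} discovered that a support constraint restores
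uniqueness on lattices. For $d=1$ and the Gaussian window, the pair
$(L^4(I_c),\frac1b\Z\times\frac1{2c}\Z)$ satisfies \cU{} for all $b,c>0$. Wellershoff
\cite{Wint} weakened the integrability assumption.

\item Grohs, Liehr and Shafkulovska \cite{GLS} extended this to other windows and to
all dimensions. They assume that, for each shift $s$, the translates of
$\varphi(\cdot-s)\overline\varphi$ along the set of positions are complete in $C(K)$.
This yields lattices for band-limited windows and for products of Gaussians with
functions of exponential type. They ask for which windows a lattice uniqueness set
for $L^2(K)$ exists \cite[Problem 1.2]{GLS}.

\item For the Gaussian on the line, two positions suffice \cite{Wtwo}. Here the
translates of the window differ by exponential factors, so that the two patterns are
the moduli of one entire function on two lines. Finitely many patterns also suffice
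for specially designed masks \cite{JR}, under a real-valuedness assumption \cite{AW},
and in discrete models with a random probe \cite{CF}.
\end{enumerate}

The method of 2 and 3 recovers each product $f(\cdot-s)\overline f$ by linear means.
It cannot work with finitely many positions, because a finite system is never
complete. We know of no uniqueness theorem for the continuous problem that allows
finitely many positions, complex-valued objects and a general probe. The survey
\cite[Section 8.2]{Phasebook} lists uniqueness in continuous ptychography from
subsampled data among the open problems of the field.

\subsection{Contributions}

We settle the question for all real-analytic windows.

\begin{theorem}\label{intro:main}
Let $0\neq\varphi\in L^2(\R^d)$ be real-analytic and let $N=3d+2$. For almost every
$(p_1,\dots,p_N)\in(\R^d)^N$, the set $P=\{p_1,\dots,p_N\}$ has the property that
$$
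\big(L^2_c(\R^d),\,P\times\R^d\big)\quad\text{and}\quad
\big(L^2(I_c),\,P\times\tfrac1{2c}\Z^d\big),\ \ c>0,
$$
satisfy condition \cU.
\end{theorem}
\begin{proof}See Theorem \ref{thm:generic}.\end{proof}

Thus eight generic patterns determine every planar object of bounded extent, for
instance under an Airy probe with arbitrary aberrations. Nothing is assumed about
the smoothness of the object, its zeros, or the shape and size of its support, and
no object is excluded. The number of positions has the right order in $d$, since the
Gaussian needs $d+1$ of them (Proposition \ref{prop:explicit}).

Raster scans work as well. The next theorem answers the question of \cite{GLS} for
every analytic window, and it uses only finitely many of the lattice positions.

\begin{theorem}
Let $0\neq\varphi\in L^2(\R^d)$ be real-analytic, let $c>0$, and let
$O\subseteq\R^d$ be non-empty, bounded and open. For all sufficiently large $b$, the
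pair
$$
\big(L^2(I_c),\ (\tfrac1b\Z^d\cap O)\times\tfrac1{2c}\Z^d\big)
$$
satisfies condition \cU.
\end{theorem}
\begin{proof}See Theorem \ref{thm:lattice}.\end{proof}

After exchanging time and frequency, analyticity becomes a decay condition. It holds
for the rectangular and Hann windows, and for every other window of compact support.
Let $PW_c^2(\R^d)=\{f\in L^2(\R^d):\supp\hat f\subseteq I_c\}$.

\begin{theorem}
Let $\varphi\neq0$ satisfy $e^{\varepsilon|t|}\varphi\in L^2(\R^d)$ for some
$\varepsilon>0$. For almost every choice of a set $\Omega\subseteq\R^d$ of $3d+2$
frequencies, the pair $(PW_c^2(\R^d),\frac1{2c}\Z^d\times\Omega)$ satisfies
condition \cU{} for all $c>0$.
\end{theorem}
\begin{proof}See Corollary \ref{cor:band}.\end{proof}

All three theorems come from a criterion for arbitrary analytic masks, Theorem
\ref{thm:criterion}. It says that the completeness hypothesis of \cite{GLS} can be
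replaced by the requirement that the products of masks distinguish \emph{two} points
at a time, including infinitely close ones. Finitely many functions can do that.

The idea of the proof is as follows. If $f$ and $h$ have the same patterns, we obtain
identities between Laplace transforms, which we examine far out in $\C^d$. There the
weight $e^{z\cdot x}$ pushes a function towards an extreme point of its support. Two
difficulties arise. The functions may oscillate and vanish to infinite order at that
point, and the limits of $f$ and $h$ may coincide. We therefore take the limit of the
whole plane $\lspan\{f,h\}$, along a carefully selected sequence of points $z$. The
limit is again a plane, spanned by two point evaluations or by one evaluation and one
derivative (Proposition \ref{prop:limit}). What remains is linear algebra. The use of
the boundary of the support has precedents in optics, where information on the field
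at the rim of the aperture is assumed \cite{Hoenders}. We need no such information.

\section{Preliminaries}

We write $z\cdot x=\sum_k z_kx_k$ and $\partial_w=\sum_kw_k\partial/\partial x_k$,
also for complex vectors. Balls are denoted by $B(z,r)$. Section \ref{sec:laplace}
relates supports to Laplace transforms, Section \ref{sec:growth} contains two growth
estimates, and Section \ref{sec:generic} a dimension count.

\subsection{Supports and Laplace transforms}\label{sec:laplace}

For a scalar or vector-valued $u\in L^1_c(\R^d)$ let
$$
\Lp u(z)=\int u(x)e^{z\cdot x}\,dx,\qquad z\in\C^d .
$$
Given a unit vector $\nu\in\R^d$ and $u\neq0$, put
$H_\nu(u)=\max\{\nu\cdot x:x\in\supp u\}$. We say that a compact set $S$ has
\emph{tip} $x_0$ if $x_0$ is the only point of $S$ at which $\nu\cdot x$ is maximal.
The tip of a function is the tip of its support.

Suppose that $S$ has tip $0$. For each $r>0$ there is $\beta_r>0$ with
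$\nu\cdot x\le-\beta_r$ on $S\setminus B(0,r)$. Treating $S\cap B(0,r)$ and
$S\setminus B(0,r)$ separately and letting $r\to0$, we find that
\begin{equation}\label{eq:tip}
\max_{x\in S}\re z_n\cdot x=o(\rho_n)
\end{equation}
whenever $\sigma_n\to\infty$, $\rho_n=o(\sigma_n)$ and $|z_n-\sigma_n\nu|=O(\rho_n)$.

\begin{lemma}\label{lem:tips}
Let $\UU\subseteq L^1_c(\R^d)$ be a two-dimensional subspace. Some element of $\UU$
has a support that contains all the others. For almost every direction $\nu$, every
non-zero element of $\UU$ has a tip.
\end{lemma}
\begin{proof}
For each ball with rational centre and radius, the elements of $\UU$ that vanish on
it form a subspace. Countably many lines arise in this way, and all elements outside
these lines have the same, maximal, support. Hence only countably many supports
occur. The support function of a compact set is convex, so it is differentiable
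almost everywhere, and differentiability at $\nu$ means that the set has a tip.
\end{proof}

We use the following theorem from \cite{AH}; see also \cite[Chapter 7]{Boas}.

\begin{theorem}[Ahlfors--Heins]
Let $G\not\equiv0$ be holomorphic with $|G|\le1$ on $\re\lambda>0$, and let
$\alpha=\sup_\lambda\log|G(\lambda)|/\re\lambda$. Then
$\sigma^{-1}\log|G(\sigma)|\to\alpha$ as $\sigma\to\infty$ outside a set
$E\subseteq[1,\infty)$ of finite logarithmic measure, i.e.\
$\int_Ed\sigma/\sigma<\infty$.
\end{theorem}

\begin{lemma}\label{lem:ray}
Let $0\neq u\in L^1_c(\R^d)$ and fix $\nu$. For almost every $z_0\in\C^d$,
$$
\sigma^{-1}\log|\Lp u(z_0+\sigma\nu)|\longrightarrow H_\nu(u)
$$
as $\sigma\to\infty$ outside a set of finite logarithmic measure.
\end{lemma}
\begin{proof}
It suffices to treat scalar $u$ with $H_\nu(u)=0$. For each $k\in\N$ the entire
function $z\mapsto\int_{\nu\cdot x>-1/k}u(x)e^{z\cdot x}dx$ is not identically zero.
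Let $z_0$ be a zero of none of these functions. The image $\mu$ of the measure
$u(x)e^{z_0\cdot x}dx$ under $x\mapsto\nu\cdot x$ then has $\max\supp\mu=0$. Apply
the Ahlfors--Heins theorem to
$G(\lambda)=\|\mu\|^{-1}\int e^{\lambda t}d\mu(t)=\|\mu\|^{-1}\Lp u(z_0+\lambda\nu)$.
We have $\alpha\le0$. The bound $|G(\lambda)|\le e^{\alpha\re\lambda}$ and the
Paley--Wiener theorem give $\supp\mu\subseteq(-\infty,\alpha]$, so $\alpha=0$.
\end{proof}

\subsection{Growth of entire functions}\label{sec:growth}

An entire function that grows slowly on a large ball also grows slowly on all smaller
scales, when seen from most points of the ball. The proof is a one-sided version of
the pointwise Sobolev inequality, for which see \cite{Hajlasz}.

\begin{lemma}\label{lem:centres}
Let $\Phi:\C^d\to\C^k$ be entire, $z_n^0\in\C^d$ and $\rho_n\to\infty$. Suppose that
$$
\sup_{B(z^0_n,4\rho_n)}\log|\Phi|\le o(\rho_n),\qquad\log|\Phi(z^0_n)|\ge-o(\rho_n).
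$$
Then there are $\eta_n\to0$ and subsets of $B(z_n^0,\rho_n)$, of relative measure
tending to one, whose points $z$ satisfy
\begin{equation}\label{eq:good}
|\Phi(z)|\ge e^{-\eta_n\rho_n},\qquad
|\Phi(z+\zeta)|\le|\Phi(z)|e^{\eta_n|\zeta|}\quad\text{for }|\zeta|\le\rho_n .
\end{equation}
\end{lemma}
\begin{proof}
The functions $g_n(z)=\rho_n^{-1}\log|\Phi(z^0_n+\rho_nz)|$ are subharmonic. They
satisfy $g_n\le o(1)$ on $B(0,4)$ and $g_n(0)\ge-o(1)$. By the sub-mean value
inequality, $g_n\to0$ in $L^1(B(0,4))$. Testing against a cutoff function shows that
the mass of the positive measure $\Delta g_n$ on $B(0,\frac72)$ tends to zero. The
potential of this part of the measure therefore tends to zero in $W^{1,1}(B(0,4))$.
Its difference with $g_n$ is harmonic on $B(0,\frac72)$ and tends to zero in $L^1$,
hence in $C^1(B(0,3))$. It follows that
$\delta_n=\|g_n\|_{W^{1,1}(B(0,3))}\to0$.

Let $M_n$ be the Hardy--Littlewood maximal function of
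$|\nabla g_n|\mathbf 1_{B(0,3)}$, and write $[g]_B$ for the mean of $g$ over $B$. Let
$|z|<1$ and $0<r=|z'-z|\le1$. The sub-mean value and Poincar\'e inequalities give
$$
g_n(z')\le[g_n]_{B(z',r)}\le[g_n]_{B(z,2r)}+CrM_n(z).
$$
The means over $B(z,2^{1-j}r)$ converge to $g_n(z)$ as $j\to\infty$, and consecutive
ones differ by at most $C2^{-j}rM_n(z)$. Hence
$g_n(z')\le g_n(z)+C|z'-z|M_n(z)$. By the weak type $(1,1)$ inequality and
Chebyshev's inequality, $M_n(z)$ and $|g_n(z)|$ are at most $\sqrt{\delta_n}$ outside
a subset of $B(0,1)$ of measure $O(\sqrt{\delta_n})$. Rescaling gives
\eqref{eq:good}.
\end{proof}

The second estimate rests on the minimum modulus theorem
\cite[Chapter I, Theorem 11]{Levin}. We need this consequence of it: there is an
absolute constant $A_0$ such that, if $F$ is holomorphic on the disc
$|\lambda|\le12r$ with $F(0)=1$ and $|F|\le M$, then $|F|\ge M^{-A_0}$ on some circle
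$|\lambda|=t$ with $r\le t\le2r$. The lemma below is a local form of the classical
comparison between a meromorphic function and its derivative \cite{Chuang}.

\begin{lemma}\label{lem:wronski}
There is an absolute constant $A$ with the following property. Let $F,E$ be entire
functions on $\C^d$ with $F(0)=1$ and $E(0)=0$. If $|F|\le M$ and
$|F\nabla E-E\nabla F|\le M'$ on $B(0,12r)$, then
$$
|E(\zeta)|\le4\pi rM'M^A\qquad\text{for }|\zeta|\le r .
$$
\end{lemma}
\begin{proof}
By restricting to complex lines through $0$ we may assume $d=1$. On a circle as above
we have $|(E/F)'|\le M'M^{2A_0}$. If $\kappa$ is a value of $E/F$ on this circle, then
$$
|E-\kappa F|\le2\pi rM'M^{2A_0+1}=:B
$$
on the circle, and hence inside it. Evaluation at $0$ gives $|\kappa|\le B$. Thus
$|E|\le B(1+M)\le2BM$, and we may take $A=2A_0+2$.
\end{proof}

\subsection{Generic spanning sets}\label{sec:generic}

The next lemma is a variant of Sontag's theorem on the number of generic experiments
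needed to identify a parameter \cite{Sontag}, and we follow his argument.

\begin{lemma}\label{lem:generic}
Let $Y\subseteq\R^k$ be open and let $\Psi:Y\times\R^d\to\C^l$ be real-analytic.
Assume that for each $\xi\in Y$ the vectors $\Psi(\xi,p)$, $p\in\R^d$, span $\C^l$.
Let $N\ge k+l$. Then for almost every $(p_1,\dots,p_N)$ the vectors
$\Psi(\xi,p_1),\dots,\Psi(\xi,p_N)$ span $\C^l$ for all $\xi\in Y$.
\end{lemma}
\begin{proof}
Suppose that for some $\xi$ these vectors span a space of dimension $r<l$. After a
permutation, the first $r$ of them form a basis of it. Let $Y'\subseteq\R^{k+rd}$ be
the open set of all $\theta=(\xi,p_1,\dots,p_r)$ for which these $r$ vectors are
independent, and put
$$
G(\theta,p)=|\Psi(\xi,p_1)\wedge\dots\wedge\Psi(\xi,p_r)\wedge\Psi(\xi,p)|^2 .
$$
For each $\theta\in Y'$ the real-analytic function $G(\theta,\cdot)$ is not
identically zero, so its zeros have finite order. In our situation it vanishes at
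$p_{r+1},\dots,p_N$. Hence there are multi-indices $\gamma_j$ with
$$
\partial_p^{\gamma_j}G(\theta,p_j)=0,\qquad
\nabla_p\partial_p^{\gamma_j}G(\theta,p_j)\neq0,\qquad r<j\le N .
$$
For fixed multi-indices these conditions define a submanifold of
$Y'\times\R^{(N-r)d}$ of dimension $k+Nd-(N-r)<Nd$. Its projection to $\R^{Nd}$ is a
null set. There are only countably many choices of $r$, of the permutation and of the
multi-indices.
\end{proof}

\section{Main results}

Section \ref{sec:limit} identifies the limits of a plane of compactly supported
functions under exponential weights. Section \ref{sec:masks} derives the criterion
for analytic masks. It is applied to general windows in Section \ref{sec:windows} and
to prescribed positions in Section \ref{sec:explicit}.

\subsection{Concentration at the tips of the support}\label{sec:limit}

For scalar $u,v\in L^1_c(\R^d)$ define the $\C^d$-valued function
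$q=u*(xv)-v*(xu)$. It is supported in $\supp u+\supp v$, and its Laplace transform is
the Wronskian
\begin{equation}\label{eq:W}
\Lp q=\Lp u\,\nabla\Lp v-\Lp v\,\nabla\Lp u .
\end{equation}
Our first step is a statement in the spirit of the Titchmarsh convolution theorem.

\begin{lemma}\label{lem:titch}
Let $u,v$ be linearly independent, and suppose that $H_\nu$ equals $0$ on every
non-zero element of $\lspan\{u,v\}$. Then $q\neq0$ and $H_\nu(q)=0$.
\end{lemma}
\begin{proof}
Otherwise $\supp q\subseteq\{\nu\cdot x\le-\beta\}$ for some $\beta>0$. Let the
supports of $u$ and $v$ lie in $B(0,D)$. We fix a small $\theta>0$, depending only on
$\beta$, $D$ and the constant $A$. By Lemma \ref{lem:ray} there are a point $z_0$ and
a set $\Sigma\subseteq[1,\infty)$, whose complement has finite logarithmic measure,
such that the points $z_\sigma=z_0+\sigma\nu$ satisfy
$$
|\Lp u(z_\sigma)|\ge e^{-\theta\sigma}\qquad\text{for large }\sigma\in\Sigma .
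$$
For large $\sigma$ we have on $B(z_\sigma,12\theta\sigma)$ the bounds
$$
|\Lp u|\le\|u\|_1e^{13D\theta\sigma},\qquad
|\Lp q|\le\|q\|_1e^{-\beta\sigma+26D\theta\sigma}.
$$
Put $\kappa_\sigma=\Lp v(z_\sigma)/\Lp u(z_\sigma)$ and apply Lemma \ref{lem:wronski}
with $r=\theta\sigma$ to
$$
F=\Lp u(z_\sigma+\cdot)/\Lp u(z_\sigma),\qquad
E=\Lp(v-\kappa_\sigma u)(z_\sigma+\cdot).
$$
Here $F\nabla E-E\nabla F=\Lp q(z_\sigma+\cdot)/\Lp u(z_\sigma)$. If $\theta$ is small
enough, we obtain
\begin{equation}\label{eq:chain}
|\Lp(v-\kappa_\sigma u)|\le e^{-\beta\sigma/2}
\quad\text{on }B(z_\sigma,\theta\sigma),\qquad\text{for large }\sigma\in\Sigma .
\end{equation}

Choose large $\sigma_k\in\Sigma$ with
$1+\frac\theta4\le\sigma_{k+1}/\sigma_k\le1+\frac\theta2$. Evaluating
\eqref{eq:chain} for $\sigma=\sigma_k$ at the point $z_{\sigma_{k+1}}$ gives
$$
|\kappa_{\sigma_{k+1}}-\kappa_{\sigma_k}|
\le e^{-\beta\sigma_k/2+\theta\sigma_{k+1}}\le e^{-\beta\sigma_k/3}.
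$$
So $\kappa_{\sigma_k}$ converges to some $\kappa$, with error
$O(e^{-\beta\sigma_k/3})$. Together with \eqref{eq:chain} and the bound on $\Lp u$,
this yields
$$
|\Lp(v-\kappa u)|\le Ce^{-\beta\sigma_k/4}
\quad\text{on }B(z_{\sigma_k},\theta\sigma_k).
$$
For every $z'\in\C^d$ these balls cover the ray $z'+\sigma\nu$ from some point on.
Hence $\Lp(v-\kappa u)$ decays exponentially along each such ray. This contradicts
Lemma \ref{lem:ray}, because $H_\nu(v-\kappa u)=0$.
\end{proof}

The second step turns local information on Laplace transforms into convergence
against analytic test functions. It is the place where the analyticity of the masks
is needed.

\begin{lemma}\label{lem:conc}
Let the compact set $S$ have tip $0$. Let $\rho_n\to\infty$, $\rho_n=o(\sigma_n)$,
$|z_n-\sigma_n\nu|=O(\rho_n)$ and $\eta_n\to0$. Suppose that $u_n\in L^1(S)$ satisfy
\begin{enumerate}
\item $\|u_n\|_1\le e^{o(\rho_n)}$,
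\item $|\Lp u_n(z_n+\zeta)|\le C(1+|\zeta|)e^{\eta_n|\zeta|}$ for
$|\zeta|\le\rho_n/12$,
\item $\Lp u_n(z_n+\cdot)$ converges locally uniformly to a polynomial $Q$.
\end{enumerate}
Then every function $\chi$ that is real-analytic near $S$ satisfies
$$
\int u_n(x)e^{z_n\cdot x}\chi(x)\,dx\longrightarrow(Q(\partial)\chi)(0).
$$
\end{lemma}
\begin{proof}
Let $\sum_\gamma\chi_\gamma x^\gamma$ be the Taylor series of $\chi$ at $0$. Fix
$r>0$ so small that it represents $\chi$ on $B(0,r)$ and that
$\sum_\gamma|\chi_\gamma|(2er)^{|\gamma|}<\infty$. Split
$u_n(x)e^{z_n\cdot x}=g_n+g_n'$, where $g_n$ is the restriction to $B(0,r)$.

On $S\setminus B(0,r)$ we have $\re z_n\cdot x\le-\beta_r\sigma_n+O(\rho_n)$. So
$\|g_n'\|_1\le e^{-\beta_r\sigma_n/2}$ for large $n$. Consequently
$\int g_n'\chi\to0$, and $\Lp g'_n\to0$ uniformly on $B(0,\rho_n)$. In particular
$\Lp g_n\to Q$ locally uniformly.

We claim that for large $n$,
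$$
|\Lp g_n(\zeta)|\le C_re^{2r|\zeta|}\qquad\text{for all }\zeta\in\C^d .
$$
For $|\zeta|\le\rho_n/12$ this follows from 2 and the estimate for $\Lp g_n'$. For
larger $\zeta$ it follows from $|\Lp g_n(\zeta)|\le\|g_n\|_1e^{r|\zeta|}$, since
$\|g_n\|_1\le e^{o(\rho_n)}$ by 1 and \eqref{eq:tip}.

Cauchy's inequalities on the polydisc with radii $\gamma_k/(2r)$ now give
$|\partial^\gamma\Lp g_n(0)|\le C_r(2er)^{|\gamma|}$. By dominated convergence,
$$
\int g_n\chi=\sum_\gamma\chi_\gamma\,\partial^\gamma\Lp g_n(0)\longrightarrow
\sum_\gamma\chi_\gamma\,\partial^\gamma Q(0)=(Q(\partial)\chi)(0).\qedhere
$$
\end{proof}

We can now describe the limit of a plane. It is essential that one sequence $(z_n)$
serves two planes at once.

\begin{proposition}\label{prop:limit}
Let two two-dimensional subspaces of $L^1_c(\R^d)$ be given. There are a unit vector
$\nu$ and a sequence $z_n\in\C^d$ such that each of the two spaces, call it $\UU$,
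has bases $(u_{n,1},u_{n,2})$ for which the limits
$$
\mu_i(\chi)=\lim_{n\to\infty}\int u_{n,i}(x)e^{z_n\cdot x}\chi(x)\,dx,\qquad i=1,2,
$$
exist for all $\chi$ that are real-analytic near the supports of the elements of
$\UU$, and are of one of the following types.
\begin{enumerate}
\item[\textup{(I)}] $\mu_i(\chi)=\chi(x_i)$, where $x_1,x_2$ are the tips of two
elements of $\UU$ and $\nu\cdot x_1>\nu\cdot x_2$.
\item[\textup{(II)}] $\mu_1(\chi)=\chi(x_1)$ and $\mu_2(\chi)=\partial_w\chi(x_1)$,
where $x_1$ is the tip of every non-zero element of $\UU$ and
$w\in\C^d\setminus\{0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:tips} we can choose $\nu$ such that all non-zero elements of both
spaces have a tip.

\emph{Step 1: reference functions.} To each space $\UU$ we attach two functions with
tip $0$. If $H_\nu$ is not constant on $\UU\setminus\{0\}$, we are in case (I). We
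pick $u,v\in\UU$ with $H_\nu(u)>H_\nu(v)$ and tips $x_1,x_2$, and attach
$u(\cdot+x_1)$ and $v(\cdot+x_2)$.

If $H_\nu$ is constant, we are in case (II). All non-zero elements then have the same
tip $x_1$, namely that of the maximal support. A translation only multiplies Laplace
transforms at $z_n$ by scalars, which can be absorbed into the bases. So we assume
that $x_1=0$ for this space. We pick a basis $u,v$ and attach $u$ and the function
$q$ from \eqref{eq:W}. Since $\supp u+\supp v$ has tip $0$, Lemma \ref{lem:titch}
shows that $q$ has tip $0$.

\emph{Step 2: the points $z_n$.} Let $\Phi$ run through the Laplace transforms of the
four attached functions. Lemma \ref{lem:ray} provides $z_0\in\C^d$,
$\sigma_n\to\infty$ and $\delta_n\to0$ such that
$\log|\Phi(z_0+\sigma_n\nu)|\ge-\delta_n\sigma_n$ for all four. We may assume
$\delta_n\ge1/\sigma_n$, and we put $\rho_n=\sqrt{\delta_n}\,\sigma_n$. Then
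$\rho_n\to\infty$, $\rho_n=o(\sigma_n)$ and $\delta_n\sigma_n=o(\rho_n)$. By
\eqref{eq:tip}, the hypotheses of Lemma \ref{lem:centres} hold with
$z_n^0=z_0+\sigma_n\nu$. For large $n$ we can therefore choose one point
$z_n\in B(z_n^0,\rho_n)$ at which \eqref{eq:good} holds for all four $\Phi$.

\emph{Step 3: point evaluations.} Let $g$ be an attached function other than $q$.
Put $u_n=g/\Lp g(z_n)$ and $F_n=\Lp u_n(z_n+\cdot)$. By \eqref{eq:good},
$$
\|u_n\|_1\le e^{o(\rho_n)},\qquad F_n(0)=1,\qquad
|F_n(\zeta)|\le e^{\eta_n|\zeta|}\quad(|\zeta|\le\rho_n).
$$
The theorems of Montel and Liouville show that $F_n\to1$ locally uniformly. Lemma
\ref{lem:conc} gives $\int u_ne^{z_n\cdot x}\chi\to\chi(0)$. After translating back,
this proves the assertion in case (I), and the assertion about $\mu_1$ in case (II).

\emph{Step 4: the derivative.} In case (II) let $F_n$ belong to $g=u$, and put
$$
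v_n=\frac{\Lp u(z_n)\,v-\Lp v(z_n)\,u}{|\Lp q(z_n)|},\qquad
E_n=\Lp v_n(z_n+\cdot).
$$
Then $u,v_n$ is a basis of $\UU$, and $\|v_n\|_1\le e^{o(\rho_n)}$ by \eqref{eq:tip}
and \eqref{eq:good}. Moreover,
$$
E_n(0)=0,\qquad
F_n\nabla E_n-E_n\nabla F_n=\frac{\Lp q(z_n+\cdot)}{|\Lp q(z_n)|}.
$$
By \eqref{eq:good}, the last expression has norm at most $e^{\eta_n|\zeta|}$ for
$|\zeta|\le\rho_n$. Lemma \ref{lem:wronski} with $r=|\zeta|$ yields
$$
|E_n(\zeta)|\le4\pi|\zeta|\,e^{12(A+1)\eta_n|\zeta|}\qquad(|\zeta|\le\rho_n/12).
$$
Along a subsequence, $E_n$ converges locally uniformly to an entire function bounded
by $4\pi|\zeta|$, that is, to a linear form $w\cdot\zeta$. Since $|\nabla E_n(0)|=1$,
we have $|w|=1$. Lemma \ref{lem:conc} gives
$\int v_ne^{z_n\cdot x}\chi\to\partial_w\chi(0)$.
\end{proof}

\subsection{Analytic masks}\label{sec:masks}

Let $K\subseteq\R^d$ be compact and let $m_1,\dots,m_N$ be real-analytic near $K$.
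For $s\in\R^d$ and $y\in K\cap(K-s)$ put
$$
a_s(y)=\big(m_j(y+s)\overline{m_j(y)}\big)_{j=1}^N\in\C^N .
$$

\begin{definition}
The masks $m_1,\dots,m_N$ are \emph{separating} on $K$ if, for every $s\neq0$ and all
$x,y\in K\cap(K-s)$,
\begin{enumerate}
\item[\textup{(S1)}] $a_s(x)$ and $a_s(y)$ are linearly independent whenever
$x\neq y$,
\item[\textup{(S2)}] $a_s(y),\partial_1a_s(y),\dots,\partial_da_s(y)$ are linearly
independent.
\end{enumerate}
Linear independence is understood over $\C$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $m_1,\dots,m_N$ be real-analytic near $K$ and separating on $K$. If
$f,h\in L^1(K)$ satisfy $|\ft(m_jf)|=|\ft(m_jh)|$ for $j=1,\dots,N$, then $h=\tau f$
for some $\tau\in\T$.
\end{theorem}
\begin{proof}
We may assume that $K$ has more than one point. Condition (S2) implies
\begin{equation}\label{eq:one}
\text{for all }x,y\in K\text{ there is }j\text{ with }m_j(x)\overline{m_j(y)}\neq0 .
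\end{equation}
Indeed, for $x\neq y$ this says that $a_{x-y}(y)\neq0$, and the case $x=y$ follows.
In particular, the masks have no common zero on $K$. If $f$ and $h$ are linearly
dependent, the assertion is then immediate. We assume that they are independent and
derive a contradiction.

Write $u^\sharp(x)=\overline{u(-x)}$. At $z=-2\pi i\omega$ we have
$|\ft u(\omega)|^2=\Lp u(z)\,\Lp u^\sharp(z)$. By the identity theorem, each mask
$m=m_j$ satisfies
\begin{equation}\label{eq:identity}
\Lp(mf)\,\Lp(m^\sharp f^\sharp)-\Lp(mh)\,\Lp(m^\sharp h^\sharp)=0
\quad\text{on }\C^d .
\end{equation}
Apply Proposition \ref{prop:limit} to $\lspan\{f,h\}$ and
$\lspan\{f^\sharp,h^\sharp\}$. Denote the bases by $u_{n,i}$ and $u'_{n,k}$, and the
limits by $\mu_i$ and $\mu'_k$. The tensor $f\otimes f^\sharp-h\otimes h^\sharp$ is
not zero. It is therefore a positive multiple of
$\sum_{i,k}\alpha_{n,ik}\,u_{n,i}\otimes u'_{n,k}$, where the $2\times2$ matrix
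$\alpha_n$ has norm one. Passing to a subsequence, we have
$\alpha_n\to\alpha\neq0$. By bilinearity, \eqref{eq:identity} becomes
$$
\sum_{i,k}\alpha_{n,ik}\,\Lp(mu_{n,i})\,\Lp(m^\sharp u'_{n,k})=0 .
$$
We evaluate this at $z_n+\zeta$ and let $n\to\infty$. With
$\lambda_k(\chi)=\mu'_k(\chi(-\cdot))$, the result is
\begin{equation}\label{eq:limit}
\sum_{i,k}\alpha_{ik}\,\mu_i\big(m(x)e^{\zeta\cdot x}\big)\,
\lambda_k\big(\overline{m(y)}e^{-\zeta\cdot y}\big)=0
\qquad\text{for all }\zeta\in\C^d
\end{equation}
and all masks $m$.

In type (I), the $\lambda_k$ are evaluations at points $y_1,y_2\in K$ with
$\nu\cdot y_1<\nu\cdot y_2$. In type (II), they are $\chi(y_1)$ and
$\partial_{w'}\chi(y_1)$ with $y_1\in K$ and $w'\neq0$. Each $y_k$ minimizes
$\nu\cdot y$ on the support of a non-zero element of $\lspan\{f,h\}$, whereas $x_1$
maximizes it over all these supports. A non-zero integrable function is not supported
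in a hyperplane, so $x_1\neq y_k$.

We show that \eqref{eq:limit} forces $\alpha=0$. We use that exponentials in $\zeta$
with distinct exponents are linearly independent over the polynomials.

\emph{Both limits of type \textup{(I)}.} Equation \eqref{eq:limit} reads
$$
\sum_{i,k}\alpha_{ik}\,a_{x_i-y_k}(y_k)\,e^{\zeta\cdot(x_i-y_k)}=0 .
$$
If an exponent occurs only once, its coefficient $\alpha_{ik}$ vanishes by
\eqref{eq:one}. Taking inner products with $\nu$ shows that the only possible
coincidence is $x_1-y_2=x_2-y_1=:s$. In that case $s\neq0$ and
$\alpha_{12}a_s(y_2)+\alpha_{21}a_s(y_1)=0$. Now (S1) gives
$\alpha_{12}=\alpha_{21}=0$.

\emph{Limits of different types.} Let $\mu$ be of type (I) and $\lambda$ of type
(II); the other case is symmetric. The exponents $x_1-y_1$ and $x_2-y_1$ differ, so
for $i=1,2$ and all masks,
$$
m(x_i)\Big(\alpha_{i1}\overline m(y_1)
+\alpha_{i2}\big(\partial_{w'}\overline m(y_1)-(w'\cdot\zeta)\,\overline m(y_1)\big)\Big)=0 .
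$$
By \eqref{eq:one}, the linear term in $\zeta$ gives $\alpha_{i2}=0$, and then the
constant term gives $\alpha_{i1}=0$.

\emph{Both limits of type \textup{(II)}.} Put $s=x_1-y_1\neq0$. After division by
$e^{\zeta\cdot s}$, the left-hand side of \eqref{eq:limit} is a polynomial in $\zeta$.
Its quadratic part is
$-\alpha_{22}(w\cdot\zeta)(w'\cdot\zeta)\,m(x_1)\overline m(y_1)$, so $\alpha_{22}=0$.
Its linear part is then
$(\alpha_{21}w-\alpha_{12}w')\cdot\zeta\;m(x_1)\overline m(y_1)$, so
$\alpha_{21}w=\alpha_{12}w'=:\xi$. By the product rule, the constant terms for all
masks combine to
$$
\alpha_{11}a_s(y_1)+\partial_\xi a_s(y_1)=0 .
$$
Condition (S2) gives $\alpha_{11}=0$ and $\xi=0$, and hence
$\alpha_{12}=\alpha_{21}=0$.

In each case $\alpha=0$, which is the desired contradiction.
\end{proof}

\subsection{Analytic windows}\label{sec:windows}

Let $0\neq\varphi\in L^2(\R^d)$ be real-analytic and let $P=\{p_1,\dots,p_N\}$. With
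the masks $m_j=\overline{\varphi(\cdot-p_j)}$ we have
$V_\varphi f(p_j,\cdot)=\ft(m_jf)$ and
$$
a_s(y)=\big(\varphi_s(y-p_j)\big)_{j=1}^N,\qquad
\varphi_s:=\overline{\varphi(\cdot+s)}\,\varphi .
$$
We call $P$ separating on $K$ if these masks are.

\begin{lemma}\label{lem:sample}
If $P$ is separating on $I_c$, then $(L^2(I_c),P\times\frac1{2c}\Z^d)$ satisfies
\cU. If $P$ is separating on every compact set, then $(L^2_c(\R^d),P\times\R^d)$
satisfies \cU.
\end{lemma}
\begin{proof}
For $f\in L^2(I_c)$, the pattern $|\ft(m_jf)|^2$ is the Fourier transform of the
integrable function $(m_jf)*(m_jf)^\sharp$, which is supported in $[-c,c]^d$. Up to a
constant factor, its samples on $\frac1{2c}\Z^d$ are the Fourier coefficients of this
function, so they determine the pattern. Both claims now follow from Theorem
\ref{thm:criterion}.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $\ell\neq0$ be a compactly supported distribution and let $s\in\R^d$. The
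real-analytic function $p\mapsto\ell(\varphi_s(\cdot-p))$ is not identically zero.
\end{lemma}
\begin{proof}
The function $\varphi_s$ is integrable. It is not zero, being a product of two
non-zero real-analytic functions. The Fourier transform of the function in question
is $\hat\ell(\omega)\widehat{\varphi_s}(-\omega)$. The first factor is non-zero almost
everywhere, and the second is continuous and not identically zero.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $0\neq\varphi\in L^2(\R^d)$ be real-analytic and let $N\ge3d+2$. For almost every
$(p_1,\dots,p_N)$, the set $P$ is separating on every compact set. Consequently,
$(L^2_c(\R^d),P\times\R^d)$ and all pairs $(L^2(I_c),P\times\frac1{2c}\Z^d)$, $c>0$,
satisfy condition \cU.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:generic} twice. For (S1) we take the parameters $(s,x,y)$
with $x\neq y$, so that $k=3d$, and the $\C^2$-valued map
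$$
\Psi(s,x,y,p)=\big(\varphi_s(x-p),\varphi_s(y-p)\big).
$$
For (S2) we take the parameters $(s,y)$, so that $k=2d$, and the $\C^{d+1}$-valued map
$$
\Psi(s,y,p)=\big(\varphi_s(y-p),\nabla\varphi_s(y-p)\big).
$$
In both cases the spanning hypothesis holds by Lemma \ref{lem:nonzero}. The lemma
requires $N\ge3d+2$ in the first case and $N\ge3d+1$ in the second. Its conclusion
says that the matrix with columns $\Psi(\cdot,p_j)$ has independent rows for all
values of the parameters. These are the conditions (S1) and (S2). Lemma
\ref{lem:sample} completes the proof.
\end{proof}

For lattices we replace the dimension count by compactness.

\begin{theorem}\label{thm:lattice}
Let $0\neq\varphi\in L^2(\R^d)$ be real-analytic, let $c>0$, and let $O$ be non-empty,
bounded and open. For all sufficiently large $b$, the finite set
$P_b=\frac1b\Z^d\cap O$ is separating on $I_c$. Consequently,
$(L^2(I_c),P_b\times\frac1{2c}\Z^d)$ satisfies condition \cU.
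\end{theorem}
\begin{proof}
For $x,y\in I_c$ and a unit vector $(\alpha,\xi)\in\C\times\C^d$, consider the
distribution
$$
\ell(\chi)=\alpha\chi(x)+\int_0^1\partial_\xi\chi\big(x+t(y-x)\big)\,dt .
$$
Testing on affine functions shows that $\ell\neq0$. Every non-trivial combination of
$\chi(x)$ and $\chi(y)$ with $x\neq y$ is a non-zero multiple of such an $\ell$, with
$\xi\in\C(y-x)$. So is every non-trivial combination of $\chi(y)$ and its first
derivatives, with $x=y$.

Suppose that $P_{b_n}$ is not separating on $I_c$ for a sequence $b_n\to\infty$. Then
there are $s_n\in[-c,c]^d$ and distributions $\ell_n$ of the above form such that
$\ell_n(\varphi_{s_n}(\cdot-p))=0$ for all $p\in P_{b_n}$. Along a subsequence, $s_n$
and the parameters of $\ell_n$ converge. Every point of $O$ is a limit of points of
$P_{b_n}$. In the limit we obtain $s$ and $\ell\neq0$ with
$\ell(\varphi_s(\cdot-p))=0$ for all $p\in O$, and hence for all $p\in\R^d$. This
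contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{corollary}\label{cor:band}
Let $\varphi\neq0$ satisfy $e^{\varepsilon|t|}\varphi\in L^2(\R^d)$ for some
$\varepsilon>0$. For almost every $(\omega_1,\dots,\omega_{3d+2})$ and all $c>0$, the
pair
$$
\big(PW^2_c(\R^d),\ \tfrac1{2c}\Z^d\times\{\omega_1,\dots,\omega_{3d+2}\}\big)
$$
satisfies condition \cU.
\end{corollary}
\begin{proof}
The function $\hat\varphi$ is real-analytic, and
$|V_\varphi f(p,\omega)|=|V_{\hat\varphi}\hat f(\omega,-p)|$. Apply Theorem
\ref{thm:generic} to the window $\hat\varphi$.
\end{proof}

\subsection{Prescribed positions}\label{sec:explicit}

For concrete windows the criterion can be checked directly, and no genericity is
needed. The case $d=1$ of the first statement below is due to Wellershoff
\cite{Wtwo}.

\begin{proposition}\label{prop:explicit}
Let $P\subseteq\R^d$ be finite.
\begin{enumerate}
\item For $\varphi(t)=e^{-\pi|t|^2}$, the pair $(L^2_c(\R^d),P\times\R^d)$ satisfies
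\cU{} if and only if $P$ is not contained in an affine hyperplane. In particular,
$d+1$ positions are necessary.
\item Let $d=1$ and let $\varphi\in L^2(\R)$ be positive, real-analytic and strictly
log-concave, for example $1/\cosh t$ or $e^{-t^4}$. Then $(L^2_c(\R),P\times\R)$
satisfies \cU{} whenever $\#P\ge2$.
\item Let $d=1$ and $\varphi(t)=Q(t)e^{-\pi t^2}$, where $Q\neq0$ is a polynomial of
degree $n$. Then $(L^2_c(\R),P\times\R)$ satisfies \cU{} whenever $\#P\ge4n+2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For sufficiency we verify (S1) and (S2) and use Lemma \ref{lem:sample}. These
conditions are unaffected if $a_s$ is multiplied by a smooth non-vanishing scalar
function of $y$, or if its coordinates are multiplied by non-zero constants.

1. Up to such factors, $a_s(y)=(e^{4\pi p_j\cdot y})_j$. A failure of (S1) or (S2)
produces a non-zero affine function that vanishes on $P$. Its real or imaginary part
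defines a hyperplane containing $P$.

Conversely, let $P$ lie in a hyperplane. After a rigid motion this is $\{t_1=0\}$.
Take $f=f_1(t_1)f_2(t_2,\dots,t_d)$ and $h=f_1^\sharp(t_1)f_2(t_2,\dots,t_d)$, where
$f_1=\mathbf 1_{[1,2]}$ and $f_2$ is the indicator function of a cube. The patterns
of $f$ and $h$ agree at all $p\in P$, but their supports differ.

2. Let $p<p'$ belong to $P$ and put $\psi=\log\varphi$. The logarithm of the quotient
of the corresponding coordinates of $a_s(y)$ is
$$
\psi(y+s-p)-\psi(y+s-p')+\psi(y-p)-\psi(y-p').
$$
Since $\psi'$ is strictly decreasing, this function has a negative derivative at
every $y$. This gives both conditions.

3. Up to a positive factor that does not depend on $y$, the function
$p\mapsto\varphi_s(y-p)$ is $e^{4\pi yp}$ times a polynomial of degree at most $2n$.
By Lemma \ref{lem:nonzero}, a failure of (S1) produces a non-zero function
$Q_1(p)e^{4\pi xp}+Q_2(p)e^{4\pi yp}$ with $\deg Q_i\le2n$ that vanishes on $P$.
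Applying Rolle's theorem $2n+1$ times to its real or imaginary part, divided by
$e^{4\pi xp}$, shows that it has at most $4n+1$ real zeros. Likewise, a failure of
(S2) produces a non-zero polynomial of degree at most $2n+1$ that vanishes on $P$.
\end{proof}

\section{Concluding remarks}

We close with comments on the hypotheses and the scope of the results.

\begin{enumerate}
\item In Theorem \ref{intro:main}, analyticity cannot be weakened to smoothness. Let
$\varphi\in L^2(\R)$ be smooth and positive with $\varphi(t)=e^{-t}$ for $t\ge1$, and
let $P$ be finite. Far to the right, all masks are multiples of $e^{-t}$. If $f$ is
supported there, then $f$ and $h(t)=e^{-1}f(t-1)$ have the same patterns at all
$p\in P$.

\item Compact support cannot be dropped either. Let $\varphi$ be band-limited, and let
$u,v$ be non-zero Schwartz functions whose Fourier transforms have compact supports
far apart. Then $V_\varphi u$ and $V_\varphi v$ have disjoint supports. Hence $u+v$
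and $u-v$ have the same patterns at all positions.

\item The patterns of a compactly supported object are real-analytic. In
$P\times\R^d$ the second factor can therefore be replaced by any non-empty open set.
This covers specimens in a transparent background, which are modelled by $1+f$ with
$f\in L^2_c(\R^d)$. For a band-limited probe, the patterns of $1+f$ and $f$ agree
outside a ball, so they determine $f$ up to a global phase.

\item A partially coherent probe is modelled by finitely many analytic modes
$\varphi^{(l)}\in L^2(\R^d)$ and the data $\sum_l|V_{\varphi^{(l)}}f|^2$. The proof of
Theorem \ref{thm:criterion} applies with $m(x)\overline{m(y)}$ replaced by the
corresponding sum over the modes. Theorems \ref{thm:generic} and \ref{thm:lattice}
thus remain valid, provided that $\sum_l\varphi^{(l)}_s\not\equiv0$ for every $s$.

\item The smallest number of generic positions that works for all analytic windows
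lies between $d+1$ and $3d+2$; we have not determined it. The arguments above are
qualitative, and they give no stability estimate.
\end{enumerate}

\end{document}
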